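\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Clients}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{I}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\nball}{n_{\mathrm{ball}}}
\newcommand{\nhome}{n_{\mathrm{home}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A Local Rule for Dynamic Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric facility location with arbitrary opening costs when clients arrive and depart. Goranci, Henzinger and Leniowski proved that in a metric of doubling dimension $\kappa$ a constant factor approximation can be maintained deterministically in worst-case time $\tilde O(2^{O(\kappa^2)})$ per update, with cost queries in constant time. We give a short proof of their theorem. Our solution is an arbitrary maximal independent set in a graph of degree $2^{O(\kappa)}$, so it can be repaired locally, and nothing is ever rebuilt. The proof also lowers the update time to $2^{O(\kappa)}$ times a single logarithmic factor.
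\end{abstract}

\section{Introduction}

An instance of the \emph{metric facility location problem} consists of a metric space $(V,\dist)$, a finite set $J\subseteq V$ of \emph{facilities} with \emph{opening costs} $f_j\ge 0$, and a collection $\Clients$ of $n$ \emph{clients} located at points of $V$. A solution is a set $\Sol\subseteq J$ of \emph{open} facilities. Every client uses its nearest open facility, so
\[
\cost(\Sol)=\sum_{j\in\Sol}f_j+\sum_{i\in\Clients}\dist(i,\Sol).
\]
We write $\OPT$ for the smallest cost of a solution.

We work in the dynamic model of Goranci, Henzinger and Leniowski~\cite{GHL}. The metric and the facilities are fixed and may be preprocessed. The collection $\Clients$ starts empty, and each update inserts or deletes one client. A \emph{cost query} asks for an approximation of $\OPT$, and a \emph{solution query} asks for the set of open facilities. Distance evaluations and arithmetic operations take unit time.

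The metric has \emph{doubling dimension} at most $\kappa$, meaning that every ball is covered by at most $2^\kappa$ balls of half its radius. Let $W$ be the diameter of $V$, and let $\fmin$ and $\fmax$ be the smallest and largest positive opening costs. Logarithms are binary. We put
\[
\Delta=1+\log\frac{\max\{W,\fmax\}}{\fmin}+\log(|J|+n),
\]
which agrees with the parameter $\Delta$ of~\cite{GHL} up to a constant factor. Here $n$ is the current number of clients, and no bound on it is known in advance.

\paragraph*{Our contribution.}
The main theorem of~\cite{GHL} gives a deterministic $O(1)$-approximation with worst-case update time $O(2^{O(\kappa^2)}\cdot\Delta^3\cdot(\kappa^2+\log\Delta))$, cost queries in constant time, and solution queries in time linear in the output. The factor proved there is $2135$. We give a simpler proof of the following stronger statement.

\begin{theorem}\label{thm:main}
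In a metric space of doubling dimension $\kappa$, a solution of cost at most $48\cdot\OPT$ can be maintained deterministically in worst-case time $O(2^{O(\kappa)}\cdot\Delta)$ per client insertion or deletion. A cost query takes constant time and returns a number between the cost of this solution and $48\cdot\OPT$. A solution query takes time linear in its output. The preprocessing time is $O(2^{O(\kappa)}\cdot|J|\cdot\Delta)$.
\end{theorem}

For positive opening costs the proof uses no outside result. Facilities of cost zero are handled in Appendix~\ref{app:free} with a standard approximate nearest neighbor structure.

\paragraph*{Comparison with prior work.}
The closest work is~\cite{GHL}, which builds on~\cite{HLM}. From it we keep the nets of facilities at all scales, the abundance condition, the accounting by client payments, and the top-down search for the balls around a point. We do not need its tree, its laminar areas and their two kinds of unions, its coloring, its designated facilities, its heap for propagating changes, or its global rebuilding. Nets linked by lists of nearby points are the navigating nets of Krauthgamer and Lee~\cite{KL}.

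The static ideas that we use are known. Abundance is a discrete form of the radius of Mettu and Plaxton~\cite{MP}, and B\u{a}doiu et al.~\cite{BCIS} showed that for uniform costs the sum of these radii estimates $\OPT$. Our opening rule is adapted from the distributed algorithm of Berns, Hegeman and Pemmaraju~\cite{BHP}. They choose a well-spread independent set in each class of radii, and discard a chosen facility if any facility of a lower class is nearby. Lemma~\ref{lem:near} is their geometric series argument. Estimating the cost by counts summed over scales is familiar from streaming algorithms~\cite{Indyk,LS}, and our comparison with $\OPT$ is in the style of dual fitting~\cite{JMMSV}. The local repair of a maximal independent set is folklore; see, e.g.,~\cite{AOSS}.

Later dynamic algorithms give different guarantees. Guo et al.~\cite{GKLX} treat hierarchically well-separated trees, starting from a related rule that opens the cheapest facility under each lowest vertex with enough clients. Through random tree embeddings they get an expected $O(\log|J|)$-approximation in general metrics. Bhattacharya, Lattanzi and Parotsidis~\cite{BLP} get a constant factor in general metrics with amortized update time $\tilde O(|J|)$. High-dimensional spaces are the subject of~\cite{BGJQZ,HighDim}. We know of no other proof of the theorem of~\cite{GHL}.

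\paragraph*{Technical contribution.}
The simplification comes from four choices.
\begin{enumerate}
\item \emph{Nets in order of cost.} We build each net greedily from the cheapest facility upwards. Every facility then has a nearby net point that costs no more, so we can open the net points themselves.

\item \emph{No cascades.} In~\cite{GHL} a facility is blocked by nearby \emph{open} facilities that precede it in a fixed order. One change can therefore start a long chain of changes, which is the source of the factor $2^{O(\kappa^2)}$. For us, blocking across scales depends only on client counts, and within a scale any maximal independent set will do. The effect of an update stops two edges away from the counters that it changes.

\item \emph{Payments scale by scale.} A client pays separately on each scale, according to a single bit stored at a single net point. The cost estimate is then a plain sum of local terms.

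\item \emph{A fixed depth for each client.} Finer scales become relevant as $n$ grows. Instead of rebuilding, we record the $i$-th client only on scales above roughly $\fmin/i^2$. As $\sum 1/i^2$ converges, the total error is $O(\fmin)$.
\end{enumerate}
Section~\ref{sec:pre} defines the graph, Section~\ref{sec:updates} proves the approximation ratio, and Section~\ref{sec:ds} gives the data structure. The routine construction of the graph is in Appendix~\ref{app:levels}.

\section{Preprocessing phase}\label{sec:pre}

Let $B(p,R)$ be the closed ball of radius $R$ around $p$, and let $\rho$ be the least integer with $2^\rho>\max\{W,\fmax\}$. A \emph{level} is any integer $r\le\rho$. Nothing in this section depends on the clients. We define the structure on all levels, although only finitely many will be stored.

\paragraph*{Nets of cheap facilities.}
Sort $J$ by nondecreasing opening cost, breaking ties once and for all. The word ``cheapest'' refers to this order. For a level $r$, scan $J$ in this order and put a facility into $J_r$ if its distance to every facility already in $J_r$ exceeds $2^r$. This gives two properties.
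\begin{enumerate}
\item (Covering) For each $j\in J$ there is $j'\in J_r$ with $\dist(j,j')\le 2^r$ and $f_{j'}\le f_j$.
\item (Separating) Distinct members of $J_r$ are more than $2^r$ apart.
\end{enumerate}
For $j\in J_r$ we call $v=\pair{j,r}$ a \emph{pair} on level $r$. It is located at $j$, has cost $f_v=f_j$, and has the ball
\[
B_v=B(j,4\cdot2^r).
\]
Level $\rho$ has exactly one pair, the \emph{root}.

\paragraph*{The graph of pairs.}
Two distinct pairs $\pair{j,r}$ and $\pair{j',r'}$ are \emph{neighbors} if
\[
|r-r'|\le1\qquad\text{and}\qquad\dist(j,j')\le4\cdot2^r+4\cdot2^{r'}.
\]
In particular, two distinct pairs on equal or consecutive levels are neighbors whenever their balls share a point.

\begin{lemma}\label{lem:degree}
Every pair has at most $D:=3\cdot2^{6\kappa}$ neighbors.
\end{lemma}
\begin{proof}
The neighbors of $\pair{j,r}$ lie in $B(j,2^{r+4})$, which is covered by at most $2^{6\kappa}$ balls of radius $2^{r-2}$. By Separating, each of these contains at most one member of each of $J_{r-1}$, $J_r$ and $J_{r+1}$.
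\end{proof}

\paragraph*{Homes.}
The \emph{home} of a point $p\in V$ on level $r$ is the cheapest pair on level $r$ within distance $2\cdot2^r$ of $p$, if there is such a pair. A point lies in the ball of each of its homes, and the root is a home of every point.

\begin{lemma}\label{lem:home}
Let $j\in J$ and $p\in B(j,2^r)$. Then $p$ has a home $h$ on level $r$, and it satisfies $f_h\le f_j$ and $B(j,2^r)\subseteq B_h$.
\end{lemma}
\begin{proof}
Covering gives a pair on level $r$ of cost at most $f_j$ within $2^r$ of $j$, and hence within $2\cdot2^r$ of $p$. So $h$ exists and $f_h\le f_j$. The inclusion follows from $\dist(h,j)\le\dist(h,p)+\dist(p,j)\le3\cdot2^r$.
\end{proof}

\section{Processing updates}\label{sec:updates}

We now state the invariant that holds after each update, and show that it implies a constant approximation ratio.

\paragraph*{Visible clients.}
The current clients carry the numbers $1,\dots,n$ in some order, and we refer to them by number. Client $i$ is \emph{visible} on the levels $r\ge\ell_i$, where $\ell_i=\lfloor\log(\fmin/(2i^2))\rfloor$. We have $\ell_n\le\dots\le\ell_1<\rho$ and $\rho-\ell_n=O(\Delta)$. Moreover,
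\begin{equation}\label{eq:tail}
\sum_{i=1}^n2^{\ell_i}\le\frac{\fmin}{2}\sum_{i\ge1}\frac1{i^2}\le\fmin .
\end{equation}

\paragraph*{Open pairs.}
For a pair $v$ on level $r$, let $\nball(v)$ be the number of clients in $B_v$ that are visible on level $r$. We call $v$ \emph{abundant} if
\[
2^r\cdot\nball(v)>f_v,
\]
and \emph{eligible} if it is abundant and has no abundant neighbor on level $r-1$. Since the inequality is strict, a level without visible clients has no abundant pair.

The algorithm keeps a maximal independent set of eligible pairs, whose members we call \emph{open}. In other words, it maintains the following invariant.
\begin{itemize}
\item[(I1)] Every open pair is eligible, and no two open pairs are neighbors.
\item[(I2)] Every eligible pair is open or has an open neighbor.
\end{itemize}
The solution $\Sol$ consists of the facilities of the open pairs.

\begin{lemma}\label{lem:near}
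Every abundant pair $v$ on level $r$ satisfies $\dist(v,\Sol)\le12\cdot2^r$.
\end{lemma}
\begin{proof}
We use induction on $r$. The claim is vacuous on the levels where no client is visible. If $v$ is eligible, then $v$ or one of its neighbors is open by (I2), and every neighbor is within $4\cdot2^r+4\cdot2^{r+1}=12\cdot2^r$ of $v$. Otherwise $v$ has an abundant neighbor $u$ on level $r-1$, and
\[
\dist(v,\Sol)\le\dist(v,u)+\dist(u,\Sol)\le6\cdot2^r+12\cdot2^{r-1}=12\cdot2^r.\qedhere
\]
\end{proof}

\paragraph*{Payments of clients.}
A client is \emph{settled} on level $r$ if it is visible on that level and has an abundant home there. It pays $2^r$ for each level $r$ on which it is not settled. Its payment and the total payment are thus
\[
\pi_i=\sum_{\substack{r\le\rho\\ i\text{ not settled on level }r}}2^r
\qquad\text{and}\qquad
\Phi=\sum_{i=1}^n\pi_i .
\]
The first sum includes all levels below $\ell_i$, which together contribute $2^{\ell_i}$. Every client is settled on level $\rho$, since $2^\rho>\fmax$ makes the root abundant as soon as there is a client.

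\begin{lemma}\label{lem:upper}
We have $\cost(\Sol)\le16\,\Phi$.
\end{lemma}
\begin{proof}
Let $r$ be the lowest level on which client $i$ is settled. Then $\pi_i\ge\sum_{s<r}2^s=2^r$. The home of $i$ on level $r$ is abundant and within $2\cdot2^r$ of $i$, so Lemma~\ref{lem:near} gives $\dist(i,\Sol)\le14\cdot2^r\le14\pi_i$. The connection cost is therefore at most $14\,\Phi$.

Next, let each open pair $v$, say on level $r$, charge $2^r$ to every client in $B_v$. These charges cover $f_v$, because $v$ is abundant. By (I1), the open pairs of one level have disjoint balls, so a client is charged at most once per level. A client $i$ charged by $v$ is not settled on level $r-1$. Indeed, its home on that level would otherwise be an abundant pair whose ball shares the point $i$ with $B_v$, and $v$ would not be eligible. So each charge $2^r$ to $i$ is matched by its own term $2^{r-1}$ of $\pi_i$, and the opening cost is at most $2\,\Phi$.
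\end{proof}

It remains to compare the payments with the optimum.

\begin{theorem}\label{thm:approx}
We have $\Phi\le2\cdot\OPT+\fmin$. In particular, if $\OPT\ge\fmin$, then
\[
\cost(\Sol)\le16\,\Phi\le48\cdot\OPT .
\]
\end{theorem}
\begin{proof}
Fix an optimal solution $\Sol^*$, and let $j_i^*\in\Sol^*$ be the facility that serves client $i$. Let $t_i$ be the highest level on which $i$ is not settled, so that $\pi_i\le2\cdot2^{t_i}$.

A client with $t_i<\ell_i$ pays at most $2^{\ell_i}$, and by~\eqref{eq:tail} all such clients together pay at most $\fmin$. A client with $2^{t_i}\le\dist(i,j_i^*)$ pays at most $2\dist(i,j_i^*)$. Every other client lies in one of the sets
\[
K_j=\{\,i : j_i^*=j,\ \ t_i\ge\ell_i,\ \ \dist(i,j)<2^{t_i}\,\},\qquad j\in\Sol^* .
\]
It suffices to show that the clients of $K_j$ together pay at most $2f_j$.

Suppose that $K_j\neq\emptyset$, and choose $k\in K_j$ for which $t:=t_k$ is largest. All clients of $K_j$ are then visible on level $t$ and lie in $B(j,2^t)$. By Lemma~\ref{lem:home}, client $k$ has a home $h$ on level $t$ with $f_h\le f_j$ and $\nball(h)\ge|K_j|$. Since $k$ is visible but not settled on level $t$, the pair $h$ is not abundant. Hence
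\[
\sum_{i\in K_j}\pi_i\le2\cdot2^t\,|K_j|\le2\cdot2^t\,\nball(h)\le2f_h\le2f_j .
\]
This proves the first claim. The second follows from it and Lemma~\ref{lem:upper}.
\end{proof}

\section{Data structure}\label{sec:ds}

The graph is constructed from the root downwards. Appendix~\ref{app:levels} shows that $O(D|J|\Delta)$ preprocessing time and $O(D)$ time per insertion suffice to complete each level before any client is visible on it. Pairs that do not exist yet are thus not abundant. They affect neither the invariant nor $\Phi$, and we ignore them.

Each pair $v=\pair{j,r}$ stores
\begin{enumerate}
\item the list of its neighbors, and a bit that tells whether it is open;
\item the counter $\nball(v)$;
\item the number $\nhome(v)$ of clients that are visible on level $r$ and have home $v$.
\end{enumerate}
We can thus test abundance in $O(1)$ time and eligibility in $O(D)$ time. Each facility counts its open pairs, and the facilities with a positive count form a doubly linked list, which is $\Sol$. Opening or closing a pair takes $O(1)$ time. Finally, we store $n$ and
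\[
\Sigma=\sum_{v=\pair{j,r}\text{ abundant}}2^r\cdot\nhome(v).
\]
This sum counts $2^r$ once for each client and each level $r$ on which that client is settled. Since $\sum_{r\le\rho}2^r=2^{\rho+1}$, we get
\begin{equation}\label{eq:phi}
\Phi=2^{\rho+1}n-\Sigma .
\end{equation}
Initially all counters are zero and all pairs are closed, so the invariant holds.

\subsection{Finding the balls around a point}

Let $S_r(p)$ be the set of pairs on level $r$ whose balls contain the point $p$. The set $S_\rho(p)$ consists of the root.

\begin{lemma}\label{lem:find}
The set $S_{r-1}(p)$ has at most $D$ members and can be computed from $S_r(p)$ in $O(D)$ time.
\end{lemma}
\begin{proof}
Let $v\in S_{r-1}(p)$. By Covering, some pair on level $r$ is within $2^r$ of $v$, and hence within $3\cdot2^r$ of $p$. So $S_r(p)$ is nonempty. Also, $v$ is a neighbor of every member of $S_r(p)$, since their balls share $p$. Thus $S_{r-1}(p)$ is empty if $S_r(p)$ is, and otherwise we find it by scanning the neighbors of any one member of $S_r(p)$.
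\end{proof}

\subsection{Insertions and deletions of clients}

The following procedure adds or removes one client with number $i$ and location $p$.
\begin{enumerate}
\item Compute $S=\bigcup_{\ell_i\le r\le\rho}S_r(p)$, and read off the homes of $p$ on these levels from $S$. Adjust $\nball$ on $S$, adjust $\nhome$ at the homes, and adjust the terms of $\Sigma$ that belong to pairs of $S$.
\item Let $S'$ consist of the pairs of $S$ and their neighbors. Close every open pair of $S'$ that is no longer eligible.
\item Let $S''$ consist of the pairs of $S'$ and their neighbors. Go through $S''$ in any order, and open each closed pair that is eligible and has no open neighbor at that moment.
\end{enumerate}

\begin{lemma}\label{lem:update}
The procedure keeps all stored values correct, restores (I1) and (I2), and takes $O(D^4\Delta)$ time.
\end{lemma}
\begin{proof}
Counters and abundance change only on $S$, so eligibility changes only on $S'$. Therefore (I1) holds after Step~2, and Step~3 preserves it. A pair outside $S''$ keeps its eligibility and its open bit, and loses no open neighbor, so it still satisfies (I2). A pair in $S''$ satisfies (I2) once Step~3 has examined it, and continues to do so because Step~3 closes nothing.

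By Lemma~\ref{lem:find}, the set $S$ has size $O(D\Delta)$ and is found in that time. By Lemma~\ref{lem:degree}, we have $|S''|=O(D^3\Delta)$, and each of these pairs takes $O(D)$ time.
\end{proof}

To insert a client, we give it the number $n+1$ and add it. To delete client $i$, we remove it. If $i<n$, we then remove client $n$ as well, renumber it as $i$, and add it again. We keep the clients in a doubly linked list ordered by number, so client $n$ is found and moved in $O(1)$ time.\footnote{If a deletion names its client by an identifier rather than a pointer, a balanced search tree finds the record in $O(\log n)=O(\Delta)$ time.} After at most three calls of the procedure, the numbers are again consecutive and the invariant holds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D=3\cdot2^{6\kappa}$, the update and preprocessing times follow from Lemma~\ref{lem:update} and Appendix~\ref{app:levels}. A solution query outputs the list $\Sol$. A cost query returns $16\,\Phi$, which~\eqref{eq:phi} gives in constant time.

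If $n=0$, then $\Sol=\emptyset$ and $\Phi=\OPT=0$. If $n\ge1$ and all opening costs are positive, then $\OPT\ge\fmin$, and Theorem~\ref{thm:approx} gives the stated guarantees. Appendix~\ref{app:free} covers the case in which some opening costs are zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOSS}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear update time.
In \emph{STOC}, 2018.

\bibitem{BCIS}
M.~B\u{a}doiu, A.~Czumaj, P.~Indyk, and C.~Sohler.
Facility location in sublinear time.
In \emph{ICALP}, 2005.

\bibitem{BHP}
A.~Berns, J.~Hegeman, and S.~V. Pemmaraju.
Super-fast distributed algorithms for metric facility location.
In \emph{ICALP}, 2012. arXiv:1308.2473.

\bibitem{BGJQZ}
S.~Bhattacharya, G.~Goranci, S.~H.-C. Jiang, Y.~Qian, and Y.~Zhang.
Dynamic facility location in high dimensional Euclidean spaces.
In \emph{ICML}, PMLR 235:3763--3775, 2024.

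\bibitem{BLP}
S.~Bhattacharya, S.~Lattanzi, and N.~Parotsidis.
Efficient and stable fully dynamic facility location.
In \emph{NeurIPS}, 2022. arXiv:2210.13880.

\bibitem{CG}
R.~Cole and L.-A. Gottlieb.
Searching dynamic point sets in spaces with bounded doubling dimension.
In \emph{STOC}, 2006.

\bibitem{HighDim}
\emph{Dynamic high-dimensional facility location with low recourse.}
In \emph{ICML}, 2026. Summary at \url{https://icml.cc/virtual/2026/poster/64042}.

\bibitem{GHL}
G.~Goranci, M.~Henzinger, and D.~Leniowski.
A tree structure for dynamic facility location.
In \emph{ESA}, LIPIcs 112, 39:1--39:13, 2018. Full version: arXiv:1909.06653.

\bibitem{GKLX}
X.~Guo, J.~Kulkarni, S.~Li, and J.~Xian.
On the facility location problem in online and dynamic models.
In \emph{APPROX/RANDOM}, 2020. See also arXiv:2002.10658.

\bibitem{HLM}
M.~Henzinger, D.~Leniowski, and C.~Mathieu.
Dynamic clustering to minimize the sum of radii.
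In \emph{ESA}, 2017. arXiv:1707.02577.

\bibitem{Indyk}
P.~Indyk.
Algorithms for dynamic geometric problems over data streams.
In \emph{STOC}, 2004.

\bibitem{JMMSV}
K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.~V. Vazirani.
Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP.
\emph{J. ACM}, 50(6), 2003.

\bibitem{KL}
R.~Krauthgamer and J.~R. Lee.
Navigating nets: simple algorithms for proximity search.
In \emph{SODA}, 2004.

\bibitem{LS}
C.~Lammersen and C.~Sohler.
Facility location in dynamic geometric data streams.
In \emph{ESA}, 2008.

\bibitem{MP}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM J. Comput.}, 32(3), 2003.

\end{thebibliography}

\appendix

\section{Constructing the levels}\label{app:levels}

\begin{lemma}\label{lem:build}
Once $J$ is sorted, the pairs and their neighbor lists can be constructed from the root downwards in $|J|$ steps per level, each taking $O(D)$ time.
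\end{lemma}
\begin{proof}
The lists will always contain all edges between the pairs created so far. For each $j\in J$ and each completed level $r$ we also remember a pair $w_r(j)$ on level $r$ within $2^r$ of $j$. On level $\rho$ this is the root.

The steps for level $r<\rho$ treat the facilities in sorted order. Consider the step for $j$, and let $w=w_{r+1}(j)$. Any existing pair $u$ that would be a neighbor of $\pair{j,r}$ is either $w$ or a neighbor of $w$. Indeed, if $u$ is on level $r+1$, then $\dist(u,w)\le(12+2)\cdot2^r\le16\cdot2^r$. If $u$ is on level $r$, then $\dist(u,w)\le(8+2)\cdot2^r\le12\cdot2^r$.

So we find all such pairs $u$ by examining $w$ and its list. If one of them is on level $r$ and within $2^r$ of $j$, it becomes $w_r(j)$. Otherwise $j\in J_r$. We then create $\pair{j,r}$, link it with these pairs in both directions, and set $w_r(j)=\pair{j,r}$.
\end{proof}

During preprocessing we sort $J$ and build the levels from $\rho$ down to $\ell_{|J|}$, in $O(D|J|\Delta)$ time. Afterwards, whenever an insertion is about to raise $n$ to a value that it has never had, we first perform three more steps of the construction. New pairs are closed and have zero counters.

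When a client first receives the number $k$, we have performed $3k$ extra steps. If $k\le|J|$, level $\ell_k$ was built during preprocessing. Otherwise the number of extra steps needed to complete it is
\[
|J|\cdot(\ell_{|J|}-\ell_k)\le|J|\cdot\bigl(2\log(k/|J|)+1\bigr)\le3k,
\]
using $\log x\le x$. Thus each level is complete before any client is visible on it. This also shows that the zero counters of new pairs are correct.

\section{Facilities of cost zero}\label{app:free}

Suppose that $J_0=\{j\in J:f_j=0\}$ is nonempty. The analysis above remains valid, except that $\OPT$ may be smaller than $\fmin$. In that range the problem is one of nearest neighbor search in $J_0$. We use the following special case of a result of Cole and Gottlieb~\cite{CG}.

\begin{quote}
A nonempty set $P$ of $m$ points in a metric space of doubling dimension $\kappa$ can be preprocessed deterministically in $O(2^{O(\kappa)}m\log(m+1))$ time so that, given any point $p$ of the space, a point of $P$ within distance $2\dist(p,P)$ of $p$ is found in $O(2^{O(\kappa)}\log(m+1))$ time.
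\end{quote}

We apply this to $P=J_0$, alongside the structure of Section~\ref{sec:ds}. When a client $i$ is inserted, we store with it a value $z_i$ with $\dist(i,J_0)\le z_i\le2\dist(i,J_0)$. We maintain the sum $Z$ of these values over the current clients. All of this fits within the time bounds of Theorem~\ref{thm:main}.

A solution either opens a facility of positive cost or is contained in $J_0$, so
\[
\OPT\ge\min\{\fmin,\,Z/2\}.
\]
If $Z\le2\fmin$, then $\cost(J_0)\le Z\le2\cdot\OPT$. Our solution is then $J_0$, and a cost query returns $Z$. If $Z>2\fmin$, then $\OPT\ge\fmin$, so Theorem~\ref{thm:approx} applies and we answer with $\Sol$ and $16\,\Phi$ as before. (If $J_0=J$, we always answer with $J_0$ and $Z$, and Section~\ref{sec:ds} is not needed.) This completes the proof of Theorem~\ref{thm:main}.

\end{document}
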